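\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\tb}{\widetilde{\mathfrak{b}}}
\newcommand{\tn}{\widetilde{\mathfrak{n}}}
\newcommand{\dg}{\dot{\mathfrak{g}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Derivations of nilradicals in Kac-Moody algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
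We give a short proof of the theorem of J.~Morita and K.~Zhao describing the derivations of the nilradical of a Borel subalgebra in a Kac-Moody algebra, or a contragredient Lie algebra, over a field of characteristic $0$. The Cartan matrix need not be symmetrizable. R.~V.~Moody's conjecture, which is the indefinite case, follows from the fact that a highest weight vector in a finite dimensional $\mathfrak{sl}_2$-module cannot have negative weight. The finite and affine cases are each settled by one further argument, without going through the Dynkin diagrams.

\medskip
\noindent\emph{Keywords}: Kac-Moody algebra, nilradical, derivation, Moody's conjecture

\noindent\emph{Mathematics Subject Classification}: 17B40, 17B56, 17B67.
\end{abstract}

\section{Introduction}

Let $F$ be a field of characteristic $0$, let $I=\{0,1,\dots,l\}$ with $l\ge1$, and let $A=(a_{ij})_{i,j\in I}$ be an indecomposable \emph{generalized Cartan matrix} (GCM), symmetrizable or not. Choose a realization of $A$ on an $F$-space $\mh$. It provides linearly independent simple roots $\alpha_i\in\mh^*$ and linearly independent simple coroots $h_i\in\mh$ with $\alpha_j(h_i)=a_{ij}$.

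Two Lie algebras are attached to these data. The \emph{contragredient Lie algebra} $L(A)$ has generators $\mh$, $e_i$, $f_i$ $(i\in I)$ and relations
\begin{gather*}
[\mh,\mh]=0,\quad [e_i,f_j]=\delta_{ij}h_i,\quad [h,e_i]=\alpha_i(h)e_i,\quad [h,f_i]=-\alpha_i(h)f_i,\\
(\ad e_i)^{1-a_{ij}}e_j=(\ad f_i)^{1-a_{ij}}f_j=0\quad(i\ne j).
\end{gather*}
Dividing by the largest ideal that meets $\mh$ in $0$ gives the \emph{Kac-Moody algebra} $\mg(A)$. The $e_i$ generate subalgebras $\tn^+\subset L(A)$ and $\mn^+\subset\mg(A)$, the \emph{nilradicals} of the \emph{Borel subalgebras} $\tb^+=\mh\oplus\tn^+$ and $\mb^+=\mh\oplus\mn^+$.

The derivations of $\mn^+$ were found for finite type by Kostant and by Leger and Luks (cf.~\cite{Ko}, \cite{LL}), and for affine type by Fialowski (cf.~\cite{F}). In both cases some derivations do not come from $\mb^+$. \emph{Moody's conjecture}, in the form given in \cite{MZ}, says that this never happens in the remaining case:
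\[
\Der(\tn^+)=\ad(\tb^+)|_{\tn^+}\quad\text{if $A$ is of indefinite type.}
\]
Morita and Zhao proved the conjecture, for $\mn^+$ as well as $\tn^+$, within a theorem covering all three types \cite[Theorem 3.4]{MZ}. We know of no other proof of the indefinite case. Their proof applies a derivation to the Serre relations and analyzes the result through several inductions, binomial identities and a beta integral. It then treats the twisted affine types one by one. The purpose of this paper is to prove their theorem in full without these computations. Their results on automorphisms and on $\Der(\mb^+)$ are not discussed here.

From now on $\mg$ is either $L(A)$ or $\mg(A)$, and $\mn\subset\mb$ are its nilradical and Borel subalgebra. For $x\in\mb$ we regard $\ad x$ as a derivation of $\mn$. Put $Q=\bigoplus_i\Z\alpha_i$ and $Q^+=\sum_i\Z_{\ge0}\alpha_i$. We write $\mg_\alpha$ for the weight spaces of $\mh$, $\Delta$ for the set of roots, $\Delta_+=\Delta\cap Q^+$, and $s_i$ for the simple reflections. An element $\beta\in Q$ is \emph{dominant} if $\beta(h_i)\ge0$ for all $i$. We use the following standard facts (cf.~\cite{Kac}, and \cite{MP} for general $F$).

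\begin{itemize}
\item[(F1)] We have $\Delta=\Delta_+\cup(-\Delta_+)$, $\mg_0=\mh$, $\mg_{\alpha_i}=Fe_i$ and $\mn=\bigoplus_{\alpha\in\Delta_+}\mg_\alpha$. For each $i$, the algebra $\mg$ is a sum of finite dimensional modules over $\ms_i=Fe_i\oplus Fh_i\oplus Ff_i\simeq\mathfrak{sl}_2$ \cite[Chapters 1, 3]{Kac}. This uses only the displayed relations, so it holds for both algebras.

\item[(F2)] If $A$ is of indefinite type, no nonzero element of $Q^+$ is dominant. If $A$ is of affine type, the dominant elements of $Q^+$ are the $k\delta$ with $k\in\Z_{\ge0}$, where $\delta$ is the least positive imaginary root, and $\delta(h_i)=0$ for all $i$ \cite[Theorems 4.3, 5.6]{Kac}.

\item[(F3)] If $A$ is of finite or affine type, then $L(A)=\mg(A)$ \cite[Theorem 9.11]{Kac}. For finite type this is a split simple Lie algebra, whose highest root we call $\theta$.

\item[(F4)] Let $M$ be a sum of finite dimensional $\ms_i$-modules; submodules and quotients of $M$ are then of the same kind. We have $M=e_iM\oplus\ker f_i$. If $y\ne0$, $f_iy=0$ and $h_iy=-my$, then $m\in\Z_{\ge0}$ and $e_i^my\ne0=e_i^{m+1}y$. Symmetrically, an $h_i$-eigenvector killed by $e_i$ has eigenvalue $\ge0$, and it is killed by $f_i$ if the eigenvalue is $0$ \cite[\S7]{H}.
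\end{itemize}

In Section 2, we restrict a derivation to a finite dimensional $\ms_i$-submodule $V$ of $\mn$ and view it as a vector of $\Hom(V,\mg)$. Modulo $\ad\mg$, this vector is killed by $e_i$. This disposes of all derivations of non-dominant weight (see Lemma \ref{key}) and proves Moody's conjecture (see Theorem \ref{moody}). In Section 3, we treat the dominant weights, by root lengths for finite type and by setting $t=1$ in the loop realization for affine type, and we state the complete result (see Theorem \ref{main}). The sources of the ideas are given in Remarks 1 and 2.

\section{Derivations of $\mn^+$ and $\tn^+$}

For $\beta\in Q$, let $\Der(\mn)_\beta$ be the space of derivations of \emph{weight} $\beta$, that is, those sending $\mg_\alpha$ into $\mg_{\alpha+\beta}$ for all $\alpha\in\Delta_+$. The homogeneous components of a derivation are derivations, and all but finitely many of them vanish on the generators $e_j$. Hence
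\[
\Der(\mn)=\bigoplus_{\beta\in Q}\Der(\mn)_\beta .
\]
A derivation of weight $0$ multiplies each $e_j$ by a scalar. It lies in $\ad\mh$, because the $\alpha_j$ are linearly independent.

If $0\ne d\in\Der(\mn)_\beta$, then $d(e_j)\neq0$ for some $j$, so $\beta+\alpha_j\in\Delta_+$. The height of $\beta$ is therefore non-negative, and
\begin{equation}\label{inb}
\mg_\beta\subset\mb .
\end{equation}

\begin{lem}\label{center}
Let $\gamma\in\Delta_+$ and $0\ne z\in\mg_\gamma$. If $[e_j,z]=0$ for all $j\in I$, then $A$ is of finite type and $\gamma=\theta$.
\end{lem}

\begin{proof}
By (F4), $\gamma$ is dominant, so $A$ is not of indefinite type by (F2). If $A$ were of affine type, we would have $\gamma(h_j)=0$ and hence $[f_j,z]=0$ for all $j$. Then $Fz$ would be a nonzero ideal of $\mg=\mg(A)$ meeting $\mh$ in $0$, which is impossible. So $A$ is of finite type, and $z$ is a highest weight vector of the adjoint module.
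\end{proof}

\begin{lem}\label{key}
Let $0\ne d\in\Der(\mn)_\beta$, and suppose that $\beta(h_i)<0$ for some $i\in I$. Then there is $x\in\mg_\beta$ such that $d'=d-\ad x$ kills $e_j$ for all $j\ne i$, and either

{\rm(a)} $d'=0$, or

{\rm(b)} $A$ is of finite type and $d'(e_i)\in\mg_{s_i\theta}$.
\end{lem}

\begin{proof}
Let $V\subset\mn$ be the span of the vectors $(\ad e_i)^ke_j$ with $j\ne i$ and $k\ge0$. It is finite dimensional by the Serre relations, and it is stable under $\ms_i+\mh$ since $[f_i,e_j]=0$. Let $\ms_i+\mh$ act on $\Hom(V,\mg)\simeq V^*\otimes\mg$ in the usual way:
\[
(a\cdot\psi)(v)=[a,\psi(v)]-\psi([a,v]).
\]
This module is a sum of $\mh$-weight spaces and a sum of finite dimensional $\ms_i$-modules. By the Jacobi identity,
\[
\rho:\mg\longrightarrow\Hom(V,\mg),\qquad \rho(x)(v)=[x,v],
\]
is a homomorphism of $(\ms_i+\mh)$-modules.

The vector $d|_V\in\Hom(V,\mg)$ has weight $\beta$. The Leibniz rule $[e_i,d(v)]-d([e_i,v])=-[d(e_i),v]$ says that
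\begin{equation}\label{leib}
e_i\cdot d|_V=-\rho(d(e_i)).
\end{equation}
Thus the class of $d|_V$ in the cokernel of $\rho$ is killed by $e_i$, while $h_i$ acts on it by $\beta(h_i)<0$. By (F4) this class is zero. So $d|_V=\rho(x)$ for some $x$, which we may take in $\mg_\beta$.

By \eqref{inb}, $d'=d-\ad x$ is a derivation of $\mn$. It kills $V$, and in particular every $e_j$ with $j\ne i$. Applying \eqref{leib} to $d'$, we find that $y=d'(e_i)$ lies in the submodule $K=\ker\rho$. By (F4) we can write $y=[e_i,w]+y'$ with $w\in K\cap\mg_\beta$ and $[f_i,y']=0$. Replacing $x$ by $x-w$ leaves $\rho(x)$ unchanged and replaces $y$ by $y'$. We may therefore assume that $[f_i,y]=0$.

If $y=0$, we have (a). Otherwise put $m=-(\beta+\alpha_i)(h_i)$. By (F4), $z=(\ad e_i)^my$ is a nonzero element of $\mn$, of weight $s_i(\beta+\alpha_i)$, with $[e_i,z]=0$. As $z\in K$, it also commutes with $e_j\in V$ for $j\ne i$. By Lemma \ref{center}, $A$ is of finite type and $s_i(\beta+\alpha_i)=\theta$. This is (b).
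\end{proof}

\begin{lem}\label{dom}
Let $0\ne d\in\Der(\mn)_\beta$, where $\beta\ne0$ is dominant. Then $\mg_{\beta+\alpha_j}=[e_j,\mg_\beta]$ for all $j\in I$, and $\beta\in\Delta_+$.
\end{lem}

\begin{proof}
Since $(\beta+\alpha_j)(h_j)>0$, the kernel of $\ad f_j$ contains no nonzero vector of weight $\beta+\alpha_j$. The first assertion now follows from $\mg=[e_j,\mg]\oplus\ker(\ad f_j)$. Taking $j$ with $d(e_j)\ne0$ gives $\mg_\beta\ne0$, so $\beta\in\Delta_+$ by \eqref{inb}.
\end{proof}

This already gives Moody's conjecture.

\begin{thm}\label{moody}
If $A$ is of indefinite type, then $\Der(\mn)=\ad\mb$.
\end{thm}

\begin{proof}
Let $0\ne d\in\Der(\mn)_\beta$ with $\beta\ne0$. By Lemma \ref{dom} and (F2), $\beta$ is not dominant. Hence $d\in\ad\mb$ by Lemma \ref{key}.
\end{proof}

\begin{rem}
The reduction to a single weight, the aim of producing a vector that commutes with every $e_j$, and the use of dominance to separate the three types all come from \cite{MZ}. The new step is to read the Leibniz rule as the equation \eqref{leib} in $\Hom(V,\mg)$; it replaces the computations in Lemmas 3.1 and 3.2 of \cite{MZ}. This step is an elementary form of the restriction map in the Hochschild-Serre sequence \cite{HS} for the nilradical of a minimal parabolic subalgebra. Handling one simple root at a time in this way is familiar from Demazure's proof of Bott's theorem \cite{D}.

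Chen, Su and Yang have recently announced that $L(A)=\mg(A)$ for every GCM \cite{CSY}. We do not use this, since the argument above applies to the two algebras alike.
\end{rem}

\section{Derivations of $\mn^+$ for finite and affine types}

In this section $\mg=L(A)=\mg(A)$. It remains to construct the outer derivations and to deal with dominant weights.

Suppose first that $A$ is of finite type. We use the basic properties of irreducible root systems in \cite[\S\S9.4, 10.2, 10.4]{H}. Since $l\ge1$, we have $\theta\ne\alpha_i$, so $s_i\theta\in\Delta_+$. Fix $0\ne e_{s_i\theta}\in\mg_{s_i\theta}$ for each $i$.

\begin{lem}\label{fin}
Let $A$ be of finite type.

{\rm(a)} For each $i\in I$ there is a derivation $d_i$ of $\mn$ with $d_i(e_j)=\delta_{ij}e_{s_i\theta}$ for all $j\in I$. The $d_i$ are linearly independent modulo $\ad\mb$.

{\rm(b)} If $\beta\in\Delta_+$ is dominant, then $\Der(\mn)_\beta=\ad\mg_\beta$.
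\end{lem}

\begin{proof}
(a) Write $\mn=Fe_i\oplus\mfu$, where $\mfu$ is the sum of the $\mg_\alpha$ with $\alpha\in\Delta_+\setminus\{\alpha_i\}$. For such $\alpha$ the root $s_i\alpha$ is positive, so $s_i\theta+\alpha=s_i(\theta+s_i\alpha)\notin\Delta\cup\{0\}$. Thus $[e_{s_i\theta},\mfu]=0$. Define a linear map by $d_i(e_i)=e_{s_i\theta}$ and $d_i(\mfu)=0$. As $[\mn,\mn]\subset\mfu$, both sides of the Leibniz rule vanish, so $d_i$ is a derivation. Its weight is
\[
s_i\theta-\alpha_i=s_i(\theta+\alpha_i)=\theta-(1+\theta(h_i))\alpha_i .
\]
These weights lie outside $\Delta\cup\{0\}$, and they are distinct because $\theta(h_i)\ge0$. This gives the independence.

(b) We show that $\beta+\alpha_j$ is a root for at most one $j$. If it is a root, then $|\beta+\alpha_j|^2\ge|\beta|^2+|\alpha_j|^2$, since $(\beta|\alpha_j)\ge0$. There are at most two root lengths, so $|\alpha_j|=|\beta|$. If $\beta+\alpha_k$ were also a root, with $k\ne j$, the Cauchy-Schwarz inequality would give
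\[
(\beta+\alpha_j\,|\,\beta+\alpha_k)\ge|\beta|^2+(\alpha_j|\alpha_k)>0 .
\]
The difference $\alpha_j-\alpha_k$ of these two roots would then be a root, which is false.

Now let $0\ne d\in\Der(\mn)_\beta$, and let $j$ be the one index with $\beta+\alpha_j\in\Delta$. By Lemma \ref{dom}, $d(e_j)=[x,e_j]$ for some $x\in\mg_\beta$. Both $d$ and $\ad x$ kill the other generators, so $d=\ad x$.
\end{proof}

Suppose next that $A$ is of affine type $X_N^{(r)}$, with the vertices numbered as in \cite{Kac}. Put $\epsilon=l$ for $A_{2l}^{(2)}$ and $\epsilon=0$ for the other types; the coefficient of $\alpha_\epsilon$ in $\delta$ is $1$. For $F=\C$, the loop realization \cite[Theorems 7.4, 8.3]{Kac} provides a finite dimensional simple Lie algebra with a grading $\dg=\bigoplus_{\bar\jmath\in\Z/r\Z}\dg_{\bar\jmath}$, a subalgebra $\dot\mn\subset\dg_{\bar0}$, and an identification
\begin{equation}\label{loop}
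\mn=\dot\mn\oplus\bigoplus_{j\ge1}\dg_{\bar\jmath}\,t^j\ \subset\ \dg[t].
\end{equation}
Here $e_\epsilon$ has degree $1$ in $t$ and the other $e_j$ have degree $0$. Multiplication by $t^r$ maps $\mg_\alpha$ bijectively onto $\mg_{\alpha+r\delta}$ for $\alpha\in\Delta_+$. In particular $\mg_{mr\delta+\alpha_\epsilon}$ is one dimensional for $m\ge1$. This dimension does not depend on $F$, and for any $F$ we fix a basis vector $e_{mr\delta+\alpha_\epsilon}$ of that space.

\begin{lem}\label{aff}
Let $A$ be of type $X_N^{(r)}$. For each $m\ge1$ there is a derivation $\partial_m$ of $\mn$ with $\partial_m(e_j)=\delta_{j\epsilon}\,e_{mr\delta+\alpha_\epsilon}$ for all $j\in I$. For $k\ge1$,
\[
\Der(\mn)_{k\delta}=
\begin{cases}
\ad\mg_{k\delta}\oplus F\partial_m&\text{if $k=mr$,}\\
\ad\mg_{k\delta}&\text{if $r\nmid k$.}
\end{cases}
\]
\end{lem}

\begin{proof}
The algebra $\mn$ and its grading are defined over $\Q$. The map $d\mapsto(d(e_j))_{j}$ identifies $\Der(\mn)_{k\delta}$ with a subspace of the finite dimensional space $\bigoplus_j\mg_{k\delta+\alpha_j}$. This subspace is cut out by rational linear equations, obtained by applying the Leibniz rule to the relations of $\mn$. The subspaces corresponding to $\ad\mg_{k\delta}$ and to the summand $j=\epsilon$ are also rational. So the statement does not depend on $F$, and we take $F=\C$. By \eqref{loop}, after rescaling $e_{mr\delta+\alpha_\epsilon}$, the required derivation is $\partial_m=t^{mr+1}\frac{d}{dt}$.

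Let $\pi:\mn\to\dg$ be the surjective homomorphism $t\mapsto1$. It is injective on the sum of any $r$ consecutive degrees, and modulo $(t^r-1)\mn$ every element of $\mn$ lies in such a sum. Hence $\ker\pi=(t^r-1)\mn$.

Let $d\in\Der(\mn)_{k\delta}$; it raises the degree in $t$ by $k$. Define $\varphi_d:\mn\to\dg$ by $\varphi_d(x)=\pi d((t^r-1)x)$. We apply $\pi d$ to $(t^r-1)[x,y]$, placing the factor $t^r-1$ first on $x$ and then on $y$. This gives
\[
\varphi_d([x,y])=[\varphi_d(x),\pi(y)]=[\pi(x),\varphi_d(y)].
\]
If $\pi(x)=0$, then $\varphi_d(x)$ is central in $\dg$, hence zero. So $\varphi_d$ factors through an endomorphism of $\dg$, which commutes with $\ad\dg$. By Schur's lemma,
\[
\varphi_d=\lambda(d)\,\pi\qquad\text{with }\lambda(d)\in\C .
\]
The function $\lambda$ is linear and vanishes on $\ad\mg_{k\delta}$. Since $0\ne\pi(e_\epsilon)\in\dg_{\bar1}$ and $\varphi_d(e_\epsilon)\in\dg_{\overline{k+1}}$, we have $\lambda=0$ if $r\nmid k$. If $k=mr$, then $\varphi_{\partial_m}(at^j)=(j+r)a-ja=ra$, so $\lambda(\partial_m)=r\ne0$.

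It remains to show that $\lambda(d)=0$ implies $d\in\ad\mg_{k\delta}$. In this case $d$ preserves $\ker\pi$, so it induces a derivation of $\dg$ shifting the grading by $\bar k$. As $\dg$ is simple, the induced derivation is $\ad a$ for some $a\in\dg_{\bar k}$. Put $x=at^k\in\mn$. The map $d-\ad x$ sends each homogeneous element of \eqref{loop} to a homogeneous element of $\ker\pi$, that is, to $0$. Thus $d=\ad x$, and we may replace $x$ by its component of weight $k\delta$.
\end{proof}

We can now state the theorem of Morita and Zhao.

\begin{thm}[{\cite[Theorem 3.4]{MZ}}]\label{main}
Let $A$ be an indecomposable GCM of size $l+1\ge2$, and let $F$ be a field of characteristic $0$.

{\rm(i)} For $A$ of finite type,
\[
\Der(\mn^+)=\ad(\mb^+)|_{\mn^+}\oplus\bigoplus_{i\in I}Fd_i,\qquad d_i(e_j)=\delta_{ij}\,e_{s_i\theta}.
\]

{\rm(ii)} For $A$ of affine type $X_N^{(r)}$,
\[
\Der(\mn^+)=\ad(\mb^+)|_{\mn^+}\oplus\bigoplus_{m\ge1}F\partial_m,\qquad \partial_m(e_j)=\delta_{j\epsilon}\,e_{mr\delta+\alpha_\epsilon}.
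\]

{\rm(iii)} For $A$ of indefinite type,
\[
\Der(\mn^+)=\ad(\mb^+)|_{\mn^+}\quad\text{and}\quad\Der(\tn^+)=\ad(\tb^+)|_{\tn^+}.
\]
In cases {\rm(i)} and {\rm(ii)} we have $\tn^+=\mn^+$.
\end{thm}

\begin{proof}
Part (iii) is Theorem \ref{moody}, and the last assertion is (F3). In (i) and (ii), the listed derivations exist and the sums are direct, by Lemmas \ref{fin}(a) and \ref{aff}. Let $0\ne d\in\Der(\mn)_\beta$. If $\beta=0$, then $d\in\ad\mh$. If $\beta$ is not dominant, Lemma \ref{key} shows that $d\in\ad\mb+Fd_i$ for some $i$ in case (i), and that $d\in\ad\mb$ in case (ii). If $\beta\ne0$ is dominant, then $\beta\in\Delta_+$ by Lemma \ref{dom}. In case (i) we conclude by Lemma \ref{fin}(b). In case (ii) we have $\beta=k\delta$ with $k\ge1$ by (F2), and we conclude by Lemma \ref{aff}.
\end{proof}

\begin{rem}
The uniqueness of $j$ in Lemma \ref{fin}(b) is also used in \cite{MZ}, where it is checked for $B_l$, $C_l$, $F_4$ and $G_2$ separately. The map $\varphi_d$ in Lemma \ref{aff} is the commutator of $d$ with multiplication by $t^r$, evaluated at $t=1$. Letting derivations act on the centroid in this way is the standard method for loop algebras (cf.~\cite{BM}, \cite{P}). Here it is applied to $\mn^+$, where it replaces the five separate twisted cases in Lemma 3.3 of \cite{MZ}.
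\end{rem}

\begin{thebibliography}{CSY}

\bibitem[BM]{BM} G.~Benkart and R.~V.~Moody, Derivations, central extensions, and affine Lie algebras, \emph{Algebras Groups Geom.} 3 (1986), 456--492.

\bibitem[CSY]{CSY} H.~Chen, Y.~Su and Y.~Yang, Generators and defining relations for nonsymmetrizable Kac-Moody algebras, arXiv:2612.20953.

\bibitem[D]{D} M.~Demazure, A very simple proof of Bott's theorem, \emph{Invent. Math.} 33 (1976), 271--272.

\bibitem[F]{F} A.~Fialowski, On the cohomology of infinite dimensional nilpotent Lie algebras, \emph{Adv. Math.} 97 (1993), 267--277.

\bibitem[HS]{HS} G.~Hochschild and J.-P.~Serre, Cohomology of Lie algebras, \emph{Ann. of Math.} 57 (1953), 591--603.

\bibitem[H]{H} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

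\bibitem[Ko]{Ko} B.~Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, \emph{Ann. of Math.} 74 (1961), 329--387.

\bibitem[LL]{LL} G.~F.~Leger and E.~M.~Luks, Cohomology of nilradicals of Borel subalgebras, \emph{Trans. Amer. Math. Soc.} 195 (1974), 305--316.

\bibitem[MP]{MP} R.~V.~Moody and A.~Pianzola, \emph{Lie Algebras with Triangular Decompositions}, Wiley, 1995.

\bibitem[MZ]{MZ} J.~Morita and K.~Zhao, Automorphisms and derivations of Borel subalgebras and their nilradicals in Kac-Moody algebras, arXiv:0806.4922.

\bibitem[P]{P} A.~Pianzola, Derivations of certain algebras defined by \'etale descent, arXiv:0901.4755.

\end{thebibliography}

\end{document}
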